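# Incremental Medians via Perron Sampling, and the Exact Price of Randomized Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known randomized competitive ratio for incremental metric $k$-median is $2e\approx5.44$. It comes from online bidding and requires solving $k$-median exactly. We give a different algorithm, which samples each new center from the Perron eigenvector of the matrix of pairwise savings. Its ratio is $8/3$ in the model of Mettu and Plaxton and $1+2\sqrt2$ for arbitrary facility sets. These bounds hold against the LP optimum and, up to $\varepsilon$, in polynomial time. The same rule has a constant ratio for $k$-means. We also show that ratio $2$ is impossible. Finally, we determine the optimal randomized ratios for hierarchical $k$-median: $2e$ with nested centers and $3.591\ldots$ with free centers.

## 1. Introduction

An instance consists of a finite metric space, a set $\mathcal C$ of $n$ customers with weights $\mu_u>0$, and a set $\mathcal F$ of facilities. For $F\subseteq\mathcal F$ let
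$$\operatorname{cost}(F)=\sum_{u\in\mathcal C}\mu_u\,d(u,F)^p .$$
Unless stated otherwise, $p=1$. The case $p=2$ is $k$-means. Let $\mathrm{opt}_k$ be the least cost of at most $k$ facilities. Let $\mathrm{LP}_k\le \mathrm{opt}_k$ be the value of the standard relaxation
$$\min\sum_{u,o}\mu_u\,d(u,o)^p a_{uo}\quad\text{s.t.}\quad \sum_o a_{uo}=1,\quad 0\le a_{uo}\le y_o,\quad \sum_o y_o\le k .$$

An *incremental solution* is a chain $F_1\subseteq F_2\subseteq\cdots\subseteq\mathcal F$ with $|F_k|\le k$. A random chain is *$\rho$-competitive* if $\mathbb E\operatorname{cost}(F_k)\le\rho\,\mathrm{opt}_k$ for every $k$.

A *hierarchy* is a sequence of partitions $P_1,P_2,\dots$ of $\mathcal C$ such that $|P_k|\le k$ and $P_{k+1}$ refines $P_k$. Each part has a center in $\mathcal F$, and each customer pays its weighted distance to the center of its own part. Competitiveness is defined as above. There are two versions:

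- With *free centers* there is no further restriction.
- With *nested centers*, the parts of $P_k$ have distinct centers, and each part inherits its center from one of its subparts in $P_{k+1}$.

### Previous results

Mettu and Plaxton [13] introduced incremental medians in the model $\mathcal C\subseteq\mathcal F$. They proved an upper bound of about $30$ and a lower bound of $2$. Chrobak, Kenyon, Noga and Young [5], and independently Lin, Nagarajan, Rajaraman and Williamson [12], obtained ratio $8$ deterministically and $2e$ with randomization, for arbitrary $\mathcal F$. Chrobak and Hurand [4] narrowed the deterministic range to $[2.01,\ 2+4\sqrt2]$.

The bounds $8$, $2e$ and $2+4\sqrt2$ allow unlimited computation. In polynomial time, [12] gives randomized ratio $4e$. Combining [5] with the recent $(1+2/e+\varepsilon)$-approximation for $k$-median [15] gives $2e+4+\varepsilon\approx9.44$.

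For incremental $k$-means, the relaxed-metric theorem of [5] gives $18e\approx48.9$ with unlimited computation; see [8] for fast constant-factor algorithms. The $k$-means++ rule [1] is also incremental, but its ratio is $\Theta(\log k)$, for medians as well as means [11].

Hierarchical medians with nested centers were introduced by Plaxton [16]. The best known ratios are $10.03$ with randomization [12] and $16$ deterministically [6]. Arutyunova and Röglin [3] determined the price of hierarchy for $k$-center. For $k$-median without nested centers, the best lower bound was $1.618$, for deterministic hierarchies [14].

### New results

**Theorem 1.** Perron sampling (Section 2) produces a chain with $\mathbb E\operatorname{cost}(F_k)\le\rho\,\mathrm{LP}_k$ for every $k$, where
$$\rho=8/3\ \text{ if }\mathcal C\subseteq\mathcal F,\qquad \rho=1+2\sqrt2<3.83\ \text{ in general.}$$
Ratio $\rho+\varepsilon$ is achievable in expected time polynomial in the input size and $\log(1/\varepsilon)$.

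**Theorem 2.** If $\mathcal C\subseteq\mathcal F$, the same holds for every $p\ge1$ with $\rho\le p\,4^p$. For $k$-means it holds with $\rho=24$.

**Theorem 3.** No randomized algorithm for incremental medians has ratio below $235/116>2.025$, even when $\mathcal C\subseteq\mathcal F$.

**Theorem 4.** With unlimited computation, the optimal randomized ratio for hierarchical $k$-median is exactly $2e$ with nested centers. With free centers it is exactly
$$\beta=\min_{\gamma>1}\frac{\gamma+1}{\ln\gamma}=3.591\ldots$$

When $\mathcal C\subseteq\mathcal F$, Perron sampling looks only at customers. Its guarantee therefore holds against optimal centers placed anywhere in an ambient space. In this model Theorem 1 also bounds the integrality gap of the LP by $8/3$, with no extra facilities; compare the general bound of $3$ in [2]. The marginals $\Pr[o\in F_k]$ give nested fractional solutions of ratio $\rho$, improving the fractional bound $2e$ of [5].

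The lower bounds in Theorems 3 and 4 also improve the deterministic ones. The upper bounds are randomized, and we do not improve the deterministic upper bounds. The exact randomized incremental ratio remains open. For $\mathcal C\subseteq\mathcal F$, its range shrinks from $[2,\ 5.44]$ to $[2.025,\ 2.667]$.

## 2. Perron sampling

For a customer $x$, let $f(x)$ be a nearest facility, and put $c(u,x)=d(u,f(x))^p$. A *state* is a function $D(u)=d(u,F)^p$ on $\mathcal C$, where $\emptyset\ne F\subseteq\mathcal F$. Its *savings matrix* is
$$A_D(u,x)=\mu_u\,\bigl(D(u)-c(u,x)\bigr)^+\qquad(u,x\in\mathcal C).$$
This entry is what $u$ saves if $f(x)$ is opened. Let $\lambda(D)$ be the spectral radius of $A_D$. By the Perron–Frobenius theorem for nonnegative matrices, some probability vector $q$ satisfies $A_Dq=\lambda(D)q$.

> **Algorithm.** Draw $x_1$ with probability proportional to $\mu$. Given $x_1,\dots,x_t$, let $F_t=\{f(x_1),\dots,f(x_t)\}$, let $D_t$ be its state, and let $\lambda_t=\lambda(D_t)$. Draw $x_{t+1}$ from any probability vector $q_t$ with $A_{D_t}q_t=\lambda_tq_t$.

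The matrices decrease entrywise, so $\lambda_1\ge\lambda_2\ge\cdots\ge0$. Write $\mathbb E_t$ for expectation given the first $t$ samples. The eigenvector equation says
$$\lambda_t\,q_t(u)=\mu_u\,\mathbb E_t\bigl[D_t(u)-D_{t+1}(u)\bigr].\tag{1}$$
Thus each customer's expected saving pays exactly for its own chance of being sampled, at the common price $\lambda_t$.

For $S\subseteq\mathcal C$, let $N_t(S)$ count the indices $i\le t$ with $x_i\in S$. Our main inequality combines the cluster-by-cluster view of [1] with Lagrangian accounting as in [10].

**Proposition 5.** With $\rho$ as in Theorems 1 and 2, for all $S\subseteq\mathcal C$, $o\in\mathcal F$ and $k\ge1$,
$$\mathbb E\Bigl[\sum_{u\in S}\mu_uD_k(u)+\lambda_k\bigl(N_k(S)-1\bigr)\Bigr]\le\rho\sum_{u\in S}\mu_u\,d(u,o)^p.\tag{2}$$

*Deduction of the ratios in Theorems 1 and 2.* Take an optimal LP solution $(a,y)$. Apply (2) to $o$ and $S=\{u:a_{uo}\ge s\}$, integrate over $s\in(0,y_o]$, and sum over $o$. Customer $u$ lies in the sets belonging to $o$ for measure $a_{uo}$, hence in all the sets for total measure $1$. Therefore
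$$\mathbb E\Bigl[\operatorname{cost}(F_k)+\lambda_k\Bigl(k-\sum_o y_o\Bigr)\Bigr]\le\rho\,\mathrm{LP}_k .$$
The second term is nonnegative. ∎

### A potential for one cluster

Inequality (2) is trivial for empty $S$. Fix $S\neq\emptyset$ and scale all weights so that $\mu(S)=1$. This does not change the algorithm, and it scales both sides of (2) equally. Write $\langle g\rangle=\sum_{u\in S}\mu_ug(u)$ and $N_t=N_t(S)$. A *density* is a function $w:S\to[0,\infty)$ with $\langle w\rangle=1$.

Once $S$ has been sampled, (1) makes the expression inside the expectation in (2) a supermartingale. Before then, that expression grows whenever the price falls. The following object handles this initial period.

**Definition.** A *certificate of value $B$* is a family of densities $w_z$ and numbers $B_z$, indexed by $z\ge0$, with the following properties.

- **(C1)** $\langle w_z\,c(\cdot,x)\rangle\le B_z+z\,(1-w_z(x))$ for every $x\in S$ with $w_z(x)>0$.
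- **(C2)** For every state $D$, on the range $z\ge\lambda(D)$, the function
$$V_z(D)=B_z+\langle(1-w_z)D\rangle$$
is nondecreasing in $z$ and at most $B$.
- **(C3)** $\sum_{u,x\in S}\mu_u\mu_x\,c(u,x)\le B$.

**Lemma 6.** If $(w_z,B_z)$ satisfies (C1) and $z\ge\lambda(D)$, then $\langle w_zD\rangle\le B_z+z$.

*Proof.* Extend $w=w_z$ by zero outside $S$. Suppose that $\alpha=\langle wD\rangle-B_z-z>0$. If $w(x)>0$, then
$$(w^{\top}A_D)(x)\ge\langle wD\rangle-\langle w\,c(\cdot,x)\rangle\ge\alpha+z\,w(x).$$
So $w^{\top}A_D\ge z'w^{\top}$ entrywise, where $z'=z+\alpha/\max w$. Iterating gives $w^\top A_D^j\ge (z')^jw^\top$ for all $j$. Hence $\lambda(D)\ge z'>z$, a contradiction. ∎

**Lemma 7.** If $S$ has a certificate of value $B$, then $\mathbb E[\langle D_k\rangle+\lambda_k(N_k-1)]\le B$ for all $k$.

*Proof.* Define
$$\Phi_t=\begin{cases}\langle D_t\rangle+\lambda_t(N_t-1),&N_t\ge1,\\ V_{\lambda_t}(D_t),&N_t=0.\end{cases}$$
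By Lemma 6, $\Phi_t\ge\langle D_t\rangle+\lambda_t(N_t-1)$ in both cases. Also $\mathbb E\Phi_1\le B$: use (C3) conditional on $x_1\in S$, and (C2) otherwise. It remains to show that $\mathbb E_t\Phi_{t+1}\le\Phi_t$.

Put $z=\lambda_t$, $w=w_z$, $x=x_{t+1}$ and $\Delta=D_t-D_{t+1}$.

*Case $N_t\ge1$.* Since $\lambda_{t+1}\le z$,
$$\Phi_{t+1}-\Phi_t\le-\langle\Delta\rangle+z\,\mathbf 1[x\in S].\tag{3}$$
The right side has mean zero by (1).

*Case $N_t=0$.* If $x\notin S$, then $\Phi_{t+1}\le V_z(D_{t+1})$ by (C2). If $x\in S$, then
$$\Phi_{t+1}=\langle D_{t+1}\rangle=V_z(D_{t+1})+\langle wD_{t+1}\rangle-B_z\le V_z(D_{t+1})+z(1-w(x)).$$
When $w(x)>0$, the last step follows from (C1) and $D_{t+1}\le c(\cdot,x)$. When $w(x)=0$, it follows from Lemma 6. Thus
$$\Phi_{t+1}-\Phi_t\le-\langle(1-w)\Delta\rangle+z\,(1-w(x))\,\mathbf 1[x\in S].\tag{4}$$
Multiplying (1) by $1-w(u)$ and summing over $u\in S$ shows that the right side has mean zero. ∎

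## 3. Constructing the certificates

Fix $o\in\mathcal F$ and let $r(u)=d(u,o)$. To prove Proposition 5, we need a certificate of value $\rho\langle r^p\rangle$.

Let $\kappa=1$ if $\mathcal C\subseteq\mathcal F$, and $\kappa=2$ otherwise. We always have $d(x,f(x))\le r(x)$, and $f(x)=x$ in the first case. Hence
$$d(u,f(x))\le r(u)+\kappa\,r(x).\tag{5}$$

If $r$ is constant on $S$, then $w_z\equiv1$ and $B_z=(1+\kappa)^pr^p$ suffice. So assume that $r$ is not constant, and scale distances so that $\langle r^p\rangle=1$.

Our densities move weight from far customers to near ones as the price $z$ falls.

**Lemma 8.** Let $g:S\to\mathbb R$ and $\Theta\in\mathbb R$. Let $\pi$ be a density with $\langle(g-\Theta)^+\rangle\,\pi\le(\Theta-g)^+$ pointwise. Put
$$\ell_z=\min\{1,(g-\Theta)^+/z\},\qquad m_z=\langle\ell_z\rangle,\qquad w_z=1-\ell_z+m_z\pi,$$
where $\ell_0=\mathbf 1[g>\Theta]$. Then $w_z$ is a density, and
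$$g(x)\le\Theta+z(1-w_z(x))\qquad\text{whenever }w_z(x)>0 .$$

*Proof.* Clearly $w_z$ is a density. If $g(x)>\Theta$, the hypothesis forces $\pi(x)=0$. Then $w_z(x)>0$ means $\ell_z(x)<1$, and the claim holds with equality. If $g(x)\le\Theta$, then
$$z(w_z(x)-1)=z\,m_z\pi(x)\le\langle(g-\Theta)^+\rangle\,\pi(x)\le\Theta-g(x).\qquad∎$$

### 3.1 Medians

Let $p=1$, and set
$$\tau=\frac{2\sqrt\kappa}{2+\sqrt\kappa},\qquad \rho=1+\kappa+\tau .$$
This gives $\rho=8/3$ for $\kappa=1$ and $\rho=1+2\sqrt2$ for $\kappa=2$. Define
$$\sigma=\langle(1-r)^+\rangle=\langle(r-1)^+\rangle>0,\qquad \pi=(1-r)^+/\sigma,\qquad h=\langle\pi r\rangle\in[0,1),$$
and let $T(\theta)=\langle\mathbf 1[r>\theta]\rangle$.

**Claim.** Some $\theta\ge1$ satisfies $\kappa(\theta-1)+2h\,T(\theta)\le\tau$.

*Proof.* Suppose instead that $2h\,T(1+s)>\tau-\kappa s$ for all $s\ge0$. Taking $s=0$ gives $2h\,T(1)>\tau$. Since $\int_0^\infty T(1+s)\,ds=\sigma$, integrating over $0\le s\le\tau/\kappa$ gives $2h\sigma\ge\tau^2/(2\kappa)$.

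By Cauchy–Schwarz,
$$\sigma^2\le(1-T(1))\,\bigl\langle((1-r)^+)^2\bigr\rangle=(1-T(1))\,\sigma\,(1-h).$$
Combining these bounds and using the AM–GM inequality,
$$\frac{\tau^2}{2\kappa}\le 2h\sigma\le 2h\,(1-T(1))(1-h)<(2h-\tau)(1-h)\le\frac{(2-\tau)^2}{8}.$$
Both ends equal $2/(2+\sqrt\kappa)^2$, a contradiction. ∎

Fix such a $\theta$. Apply Lemma 8 with $g=\kappa r$, $\Theta=\kappa\theta$ and this $\pi$. Its hypothesis holds because
$$\langle(g-\Theta)^+\rangle\pi\le\kappa\sigma\pi=\kappa(1-r)^+\le(\Theta-g)^+ .$$
Set
$$B_z=\rho-\langle\ell_zr\rangle-m_zh .$$

**(C1).** If $w_z(x)>0$, then (5) and Lemma 8 give
$$\langle w_zc(\cdot,x)\rangle-z(1-w_z(x))\le\langle w_zr\rangle+\kappa\theta=1-\langle\ell_zr\rangle+m_zh+\kappa\theta .$$
This is at most $B_z$ by the Claim, since $m_z\le T(\theta)$.

**(C2).** Expanding the definition of $V_z$,
$$V_z(D)=\rho-\sum_{u,v\in S}\mu_u\mu_v\,\ell_z(u)\,\pi(v)\,\bigl[r(u)+r(v)+D(v)-D(u)\bigr].$$
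Every bracket is nonnegative by the triangle inequality, and $\ell_z(u)$ is nonincreasing in $z$. So $V_z(D)$ is nondecreasing and at most $\rho$.

**(C3).** By (5), the sum is at most $1+\kappa\le\rho$.

This proves Proposition 5 with the constants of Theorem 1.

### 3.2 Higher powers

Let $\mathcal C\subseteq\mathcal F$ and $p\ge1$. Take $g=(1+r)^p$ and $\Theta=2^p$, and let $\pi$ be the density proportional to $(\Theta-g)^+$. Minkowski's inequality gives $\langle g\rangle\le2^p$, so Lemma 8 applies.

Weight moves from $\{r>1\}$ to $\{r<1\}$, so $\langle w_zr^p\rangle\le1$. By Minkowski's inequality again, $\langle w_zc(\cdot,x)\rangle\le g(x)$. Hence (C1) holds whenever $B_z\ge2^p$. The sum in (C3) is at most $2^p$.

Let $D$ be the state of $F$, and let $z\ge\lambda(D)$. Lemma 6, applied with the constant $2^p$, gives $\langle w_zD\rangle\le z+2^p$. Take $L^p(w_z\mu)$ norms in $d(o,F)\le r(u)+d(u,F)$ to get
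$$Y:=(d(o,F)-1)^+\le(z+2^p)^{1/p}.\tag{6}$$

Put $H(t)=(t^{-1/p}+1)^p-1/t$ and $G(u)=D(u)-\langle\pi D\rangle$. We claim that
$$G(u)\le g(u)H(t)\qquad\text{for }0<t<\ell_{\lambda(D)}(u).\tag{7}$$
For such $t$, the number $z=(g(u)-2^p)/t$ exceeds $\lambda(D)$, and $z+2^p\le g(u)/t$. So (6) gives $Y\le(1+r(u))\,t^{-1/p}$. Since $\pi$ is supported on $\{r<1\}$, the triangle inequality gives
$$G(u)\le(Y+1+r(u))^p-Y^p .$$
The right side is nondecreasing in $Y$, and (7) follows.

Now set $B_z=2^p+\bigl\langle g\int_{\ell_z}^1H\bigr\rangle$. Then
$$V_z(D)=2^p+\sum_{u\in S}\mu_u\Bigl[g(u)\int_{\ell_z(u)}^1H(t)\,dt+\ell_z(u)\,G(u)\Bigr].$$
By (7), for $z\ge\lambda(D)$ each bracket is nondecreasing in $z$ and at most $g(u)\int_0^1H$. So (C2) holds with
$$\rho=2^p\Bigl(1+\int_0^1H\Bigr).$$

For $p=2$ we have $H(t)=2t^{-1/2}+1$, so $\rho=24$. In general, convexity gives $(1+s)^p-1\le(2^p-1)s$ on $[0,1]$, so $H(t)\le(2^p-1)t^{1/p-1}$. Hence $\int_0^1H\le p(2^p-1)$ and $\rho\le p4^p$. This completes the proof of Proposition 5. ∎

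## 4. Polynomial time

Assume that the weights and the values $c(u,x)$ are rational. We replace exact eigenvectors by solutions of linear systems.

Fix a rational $\zeta>0$ and write $A=A_{D_t}$. Let $z_t$ be the least multiple of $\zeta$ that is strictly greater than $\lambda(D_t)$. It can be found by binary search, because $z>\lambda(D_t)$ exactly when $zI-A$ has a nonnegative inverse. Sample from
$$q_t=\eta_t\,(z_tI-A)^{-1}\mu,$$
where $\eta_t$ normalizes the sum to $1$.

Let $v\ge0$ be a left Perron vector of $A$ with largest entry $1$. Then
$$1\ge v^{\top}q_t=\frac{\eta_t\,v^{\top}\mu}{z_t-\lambda(D_t)}\ge\frac{\eta_t\,\mu_{\min}}{\zeta},$$
so $\eta_t\le\zeta/\mu_{\min}$.

Repeat the proof of Lemma 7 with $z_t$ in place of $\lambda_t$. These prices are nonincreasing and at least $\lambda(D_t)$. Equation (1) gains the term $\eta_t\mu_u$ on the right. The right side of (4) still has mean zero, since $\langle1-w\rangle=0$. The right side of (3) has mean $\eta_t\mu(S)$ in the original units. Summing over clusters as before,
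$$\mathbb E\operatorname{cost}(F_k)\le\rho\,\mathrm{LP}_k+k\zeta\,\mu(\mathcal C)/\mu_{\min}.$$

For $k\ge n$, output $f(\mathcal C)$. It contains all earlier sets and has cost at most $\mathrm{LP}_k$.

For $k<n$, let $d_{\min}$ be the least distance between two customers. The open balls of radius $d_{\min}/2$ around the customers are disjoint, so one of them has $y$-mass at most $1-1/n$. Thus $\mathrm{LP}_k\ge\mu_{\min}(d_{\min}/2)^p/n$. A value of $\zeta$ with polynomially many bits therefore makes the error at most $\varepsilon\,\mathrm{LP}_k$. This completes the proofs of Theorems 1 and 2. ∎

## 5. Ratio 2 is impossible

*Proof of Theorem 3.* The customers form two grids $X$ and $Z$, each with $N$ rows and $2N$ columns. Spread total weight $1$ uniformly over $X$ and total weight $5$ uniformly over $Z$. Add row vertices $a_i$, column vertices $b_j$, and one hub, with the following edges:

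- Customer $(i,j)\in X$ is joined to $a_i$ with length $10$ and to $b_j$ with length $11$.
- Customer $(i,j)\in Z$ is joined to the hub with length $10$ and to $b_j$ with length $9$.

Use the shortest-path metric, and let every vertex be a facility.

Two customers of $Z$ in the same column are at distance $18$. All other pairs of distinct customers are at distance at least $20$. A customer of $X$ is at distance at least $40$ from every customer that is neither in its column (of either grid) nor in its row of $X$.

The row vertices and the hub give $\mathrm{opt}_{N+1}\le60$. The column vertices give $\mathrm{opt}_{2N}\le56$. Since $\mathrm{opt}_n=0$, a chain with finite ratio has $F_n=\mathcal C$ almost surely. Thus $F_{N+1}\subseteq F_{2N}\subseteq\mathcal C$.

Suppose that $F_{N+1}$ contains $yN$ points of $X$. We suppress errors of order $1/N$, which include the weight of the chosen points.

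Under $F_{N+1}$, at most a $(1-y)/2$ fraction of $Z$ pays $18$. At least a $1-y$ fraction of the rows of $X$, and at least half of the columns, contain no chosen point. So at least a $(1-y)/2$ fraction of $X$ pays $40$ or more. Hence
$$\operatorname{cost}(F_{N+1})\ge\bigl(100-5(1-y)\bigr)+\bigl(20+10(1-y)\bigr)=125-5y .$$

The set $F_{2N}$ has at most $(2-y)N$ points of $Z$. So at least a $y/2$ fraction of $Z$ pays $20$ or more, and
$$\operatorname{cost}(F_{2N})\ge(90+5y)+20 .$$

The two costs always sum to at least $235-O(1/N)$, while the two optima sum to at most $116$. Take expectations and let $N\to\infty$. ∎

## 6. Hierarchies: proof of Theorem 4

### 6.1 Upper bounds

We use randomly shifted geometric bids, as in [5, 7, 9, 12]. The new ingredient is a merging rule under which the losses of successive rounds only add.

**Bids.** Fix $\gamma>1$, draw $\xi$ uniformly from $[0,1)$, and let $b_j=\gamma^{j+\xi}$ for $j\in\mathbb Z$. For $T>0$, the first bid that is at least $T$ is distributed as $T\gamma^\xi$. Its mean is $T(\gamma-1)/\ln\gamma$.

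Condition on $\xi$. If $\operatorname{cost}(\mathcal F)>0$, reindex so that $b_1$ is the first bid that is at least $\operatorname{cost}(\mathcal F)$. Otherwise reindex so that $b_1$ is below every positive cost of a facility set. For $j\ge1$, let $O_j$ be a smallest facility set of cost at most $b_j$. Fix a nearest point $o_j(x)\in O_j$ for each customer $x$.

**Merging.** Start with singleton parts, each represented by its only customer. In round $j=1,2,\dots$, merge all parts whose representatives have the same image under $o_j$. A merged part takes the representative of one of its constituent parts, chosen with probability proportional to that part's weight. Call the resulting partition $Q_j$. It has at most $|O_j|$ parts.

Set $P_k=Q_j$ for the least $j\ge1$ with $b_j\ge\mathrm{opt}_k$. Then $|O_j|\le k$, so these partitions form a hierarchy.

**Cost.** Let $t_j(u)$ represent the part of $u$ after round $j$, with $t_0(u)=u$. For every fixed function $\varphi$, the merging rule makes $\sum_u\mu_u\varphi(t_j(u))$ a martingale. Hence
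$$\mathbb E\sum_u\mu_u\varphi(t_j(u))=\sum_u\mu_u\varphi(u).\tag{8}$$

In round $i$, let $u$ walk from $t_{i-1}(u)$ to $o_i(t_{i-1}(u))=o_i(t_i(u))$, and then on to $t_i(u)$. Apply (8) with $\varphi=d(\cdot,O_i)$. Each of the two steps has expected total weighted length $\operatorname{cost}(O_i)\le b_i$.

*Free centers.* Give the part of $Q_j$ with representative $t$ the center $o_j(t)$. The walk shows that the expected cost is at most
$$b_j+2\sum_{1\le i<j}b_i\le b_j\,\frac{\gamma+1}{\gamma-1}.$$
Averaging over $\xi$ gives ratio $(\gamma+1)/\ln\gamma$, whose minimum is $\beta$.

*Nested centers.* Take $\gamma=e$, and give the part with representative $t$ the center $o_1(t)$. These centers are distinct in $Q_1$ and are inherited thereafter. The walk needs one more step, from $t_j(u)$ to $o_1(t_j(u))$, which costs at most $b_1$ by (8). Since $b_1\le2b_1/(e-1)=2\sum_{i\le0}b_i$, the expected cost is at most
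$$b_1+2\sum_{i=1}^jb_i\le\frac{2e}{e-1}\,b_j .$$
Averaging over $\xi$ gives ratio $2e$.

The averaging assumes $\mathrm{opt}_k>0$. If $\mathrm{opt}_k=0$, then $P_k=Q_1$, which has cost $0$ in both versions.

### 6.2 Lower bounds

We build an instance on which every hierarchy makes almost every customer pay for a bidding sequence.

**The instance.** Fix $\gamma>1$, an integer $m$, and a small $\varepsilon>0$. Choose integers $n_1<\dots<n_m$ with
$$n_j\ge\varepsilon^{-m-1}\prod_{i<j}n_i .$$
Take the $\ell_1$-product of $m$ stars, where star $i$ has $n_i$ leaves and edges of length $\gamma^i$. The customers are the $n=\prod_i n_i$ points whose coordinates are all leaves, each with weight $1$. The facilities are the points with at most one coordinate at the hub of its star.

For $k_j=n/n_j$, the facilities whose $j$th coordinate is the hub show that $\mathrm{opt}_{k_j}\le n\gamma^j$.

Fix an outcome of an $R$-competitive random hierarchy, and put $Q_j=P_{k_j}$. These partitions become coarser as $j$ grows. Let $d_j(u)$ be the distance from $u$ to its center in $Q_j$. With nested centers, all these centers are almost surely customers, because $\mathrm{opt}_n=0$.

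**Rare coordinates.** Call coordinate $i$ *$j$-rare for $u$* if at most an $\varepsilon$ fraction of $u$'s part in $Q_j$ agrees with $u$ in that coordinate. Call $u$ *good* if both of the following hold.

1. For every $j$, some coordinate $i\ge j$ is $j$-rare for $u$.
2. If $i$ is $j$-rare for $u$ and $j'\ge j$, then $u$ differs in coordinate $i$ from its center in $Q_{j'}$.

Within a part of $Q_j$, each coordinate has at most $1/\varepsilon$ values that are not rare. So at most $\varepsilon^{-m}\prod_{i<j}n_i\le\varepsilon n_j$ members of the part violate condition 1 at $j$. Over all parts this is at most $\varepsilon n$ customers.

For fixed $i$ and $j\le j'$, all members of a part of $Q_j$ share one center in $Q_{j'}$. So at most an $\varepsilon$ fraction of them violate condition 2 for this triple. In total, at least a $1-(m+m^3)\varepsilon$ fraction of the customers are good.

**The bidding sequence.** Let $u$ be good. By condition 1 there are indices $0=i_0<i_1<\dots<i_L=m$ such that $i_s$ is $(i_{s-1}+1)$-rare for $u$.

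Suppose $i_{s-1}<j\le i_s$. By condition 2, $u$ differs from its center in $Q_j$ in all the coordinates $i_1,\dots,i_s$. A difference in coordinate $i$ costs $2\gamma^i$, except that one hub coordinate may cost only $\gamma^i$. Put $a=1$ for free centers and $a=2$ for nested centers. Then
$$d_j(u)\ge\psi_j:=a\gamma^{i_s}+2\sum_{1\le t<s}\gamma^{i_t}.$$
For $j>m$, define $\psi_j=2\sum_{t=1}^L\gamma^{i_t}$, which is at most $2d_m(u)$.

Let $\beta_1=\beta$ and $\beta_2=2e$, so that $a(G-1)+2\ge\beta_a\ln G$ for all $G>1$. Put $G_s=\gamma^{i_s-i_{s-1}}$. Summing the contribution of each index $i_s$ separately,
$$\sum_{j=1}^m\frac{d_j(u)}{\gamma^j}+\frac{2}{\gamma-1}\cdot\frac{d_m(u)}{\gamma^m}\ \ge\ \sum_{j\ge1}\frac{\psi_j}{\gamma^j}\ =\ \sum_{s=1}^L\frac{a(G_s-1)+2}{\gamma-1}\ \ge\ \beta_a\,\frac{m\ln\gamma}{\gamma-1}.$$

Average over all customers and over the random hierarchy. Each $d_j(u)/\gamma^j$ has mean at most $R$, so
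$$R\Bigl(m+\frac2{\gamma-1}\Bigr)\ge\bigl(1-(m+m^3)\varepsilon\bigr)\,\beta_a\,\frac{m\ln\gamma}{\gamma-1}.$$
Let $\varepsilon\to0$, then $m\to\infty$, then $\gamma\to1$. This gives $R\ge\beta_a$ and proves Theorem 4. ∎

Both lower bounds persist when $\mathcal C=\mathcal F$. Give the remaining facilities weights tending to zero, and restrict the hierarchy to the original customers. The optima change by $o(1)$. In the nested case, the centers of $P_n$ are the $n$ original customers with probability $1-o(1)$.
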